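\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{knthm}{Kim--Neckrasov Theorem}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\bb}{\mathbf b}
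\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Counting twisted approximations]
{The Number of Solutions in Twisted Diophantine Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 11J20, 60F15}

\begin{document}

\begin{abstract}
Let $A$ be any real $m\times n$ matrix and $\psi$ any positive non-increasing function tending to zero. We count the solutions of $|A\bq-\bb|_{\Z^m}<\psi(|\bq|)$ for almost every target $\bb$. For every unbounded non-decreasing $\Phi$, a series built from homogeneous lattice-point counts determines the upper limit of the ratio of the counting function to $\Phi$, up to a factor depending only on $m$ and $n$. From it we obtain a necessary and sufficient condition for Schmidt's asymptotic formula to hold for $\psi$ and all its rescalings. The zero--one law of Kim and Neckrasov is the limiting case in which $\Phi$ grows arbitrarily slowly. For a vector or a linear form at the critical exponent, the criterion for the asymptotic formula reduces to two simple conditions on successive minima.
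\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $m,n\ge1$ and $d=m+n$. We write $|\cdot|$ for the supremum norm, $|\cdot|_{\Z^m}$ for the distance to $\Z^m$, and $\mathcal L^m$ for Lebesgue measure on $\T^m=\R^m/\Z^m$. An \emph{approximation function} is a non-increasing $\psi:(0,\infty)\to(0,\infty)$ that tends to zero. Twisted approximation concerns the inequality
\begin{equation}\label{eq:basic}
 |A\bq-\bb|_{\Z^m}<\psi(|\bq|),\qquad \bq\in\Z^n\setminus\{0\},
\end{equation}
for a given real $m\times n$ matrix $A$ and a variable target $\bb\in\T^m$. Let $W_A(\psi)$ be the set of targets with infinitely many solutions.

The measure of $W_A(\psi)$ was found by Kurzweil \cite{Kur55} for badly approximable $A$, and by Fuchs and Kim \cite{FK16} for $m=n=1$. Kim and Neckrasov \cite[Theorem~1.1]{KN} treated all matrices; see also their report \cite{KNr}. Their criterion involves the unimodular lattice $\Lambda=\{(A\bq-\bp,\bq):\bp\in\Z^m,\ \bq\in\Z^n\}$, the boxes $\cB(r,T)=[-r,r]^m\times[-T,T]^n$, and the quantities
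\[
 N_A(r,T)=\#\bigl(\Lambda\cap\cB(r,T)\bigr),\qquad
 M_A(r,T)=\frac{r^mT^n}{N_A(r,T)}.
\]

\begin{knthm}
Suppose that $\psi(2^{k+1})\le\varrho\psi(2^k)$ for some $\varrho<1$ and all large $k$. Then $W_A(\psi)$ is null if $\sum_kM_A(\psi(2^k),2^k)$ converges, and conull otherwise.
\end{knthm}

This theorem decides whether the counting function
\[
 \cN_\psi(\bb,T)=\#\{\bq:\ |\bq|\le T,\ \bq\text{ satisfies \eqref{eq:basic}}\}
\]
is almost surely bounded. It does not say how fast $\cN_\psi$ grows. Up to a bounded error, the mean of $\cN_\psi(\cdot,T)$ is
\[
 \Psi(T)=\sum_{0<|\bq|\le T}\bigl(2\psi(|\bq|)\bigr)^m .
\]
When $\Psi$ is unbounded, we say that \emph{Schmidt's formula holds} for $(A,\psi)$ if $\cN_\psi(\bb,T)\sim\Psi(T)$ for almost every $\bb$. For given $\psi$, the classical counting theorems \cite{Sch64,Spr79} and Fubini's theorem give this formula for almost every $A$, but they name no such $A$. For $m=n=1$ and positive denominators, Chaika and Constantine \cite{CC19} proved the formula for badly approximable numbers. They also proved it under an explicit full-measure Diophantine condition when $T\psi(T)$ is non-increasing.

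\begin{question}
For a given pair $(A,\psi)$, how fast does $\cN_\psi(\bb,T)$ grow for almost every $\bb$? When does Schmidt's formula hold?
\end{question}

We give an exact test for the upper order of growth, and a necessary and sufficient condition for Schmidt's formula to hold for all rescalings of $\psi$. Both apply to every matrix and every approximation function. We know of no earlier criterion of either kind in higher dimensions.

\subsection{The main theorems}

We call the integers $k\ge0$ \emph{scales}. Put $T_k=2^k$, let $r_k$ be the largest integer power of $2$ not exceeding $\psi(T_k)$, and set
\[
 V_k=r_k^mT_k^n,\quad N_k=N_A(r_k,T_k),\quad M_k=V_k/N_k,\quad
 M_{k,\ell}=M_A(r_k,T_\ell)\quad(k\le\ell).
\]
A \emph{plateau} is a maximal interval of scales on which $r_k$ is constant, and a \emph{corner} is the last scale of a plateau. The \emph{mass} of a set $B$ of scales is
\[
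 \fm(B)=\sum_{\text{plateaus }P}\ \max_{k\in P\cap B}M_k
 \qquad(\max\varnothing=0).
\]
For a set of corners this is simply $\sum_{k\in B}M_k$.

For a list of scales with non-decreasing rearrangement $k_0'\le\dots\le k_p'$, put
\[
 D(k_0,\dots,k_p)=\prod_{a=1}^{p}M_{k'_{a-1},k'_a}^{-1}.
\]
A finite set $\cK$ of corners is \emph{$(p,z)$-light} if, for every $k\in\cK$,
\begin{equation}\label{eq:light}
 Q_p(k,\cK):=\sum_{\ell_1,\dots,\ell_p\in\cK}
 V_{\ell_1}\cdots V_{\ell_p}\,D(k,\ell_1,\dots,\ell_p)\le z^p .
\end{equation}
The empty set is light. For a finite set $I$ of corners, let $c_p(I,z)$ be the least mass that must be removed from $I$ to leave a $(p,z)$-light set, and put
\[
 \Pi(I,z)=\sum_{p=1}^\infty2^{-p}\min\{1,c_p(I,z)\}.
\]

Now let $\Phi:[1,\infty)\to(0,\infty)$ be non-decreasing and unbounded. Write $\Phi_k=\Phi(T_k)$, and let $I_j$ be the set of corners with $2^j\le\Phi_k<2^{j+1}$. Our series and its threshold of convergence are
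\begin{gather*}
 \Sigma(z)=\fm\{k:N_k>z\Phi_k\}+\sum_{j=0}^\infty\Pi(I_j,z2^j),\\
 \sigma_A(\psi,\Phi)=\inf\{z>0:\Sigma(z)<\infty\}\in[0,\infty].
\end{gather*}
They depend on $A$ only through the counts $N_A(r_k,T_\ell)$.

\begin{thm}\label{thm:growth}
There is $C=C(m,n)$ such that, for every $A$, every approximation function $\psi$, every $\Phi$ as above, and almost every $\bb\in\T^m$,
\[
 C^{-1}\sigma_A(\psi,\Phi)\le
 \limsup_{T\to\infty}\frac{\cN_\psi(\bb,T)}{\Phi(T)}
 \le C\sigma_A(\psi,\Phi).
\]
In particular,
\[
 \mathcal L^m\Bigl\{\bb:\limsup_{T\to\infty}\frac{\cN_\psi(\bb,T)}{\Phi(T)}=\infty\Bigr\}=
 \begin{cases}
 0&\text{if }\Sigma(z)<\infty\text{ for some }z,\\
 1&\text{if }\Sigma(z)=\infty\text{ for all }z.
 \end{cases}
\]
\end{thm}

\begin{rem}[Meaning of the series]
Solutions at scale $k$ come in clusters of size about $N_k$, and a cluster appears with probability about $M_k$. Accordingly, $\Pi(\{k\},z)$ equals $\min\{1,M_k\}$ if $N_k>z$, and $0$ otherwise. In general $Q_p(k,\cK)$ plays the role of the $p$-th moment of the number of solutions at the scales in $\cK$, given a solution at scale $k$. The quantity $\Pi(I,z)$ plays the role of the probability that the scales in $I$ carry more than $z$ solutions.
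\end{rem}

The uniformity of $C$ leads to exact asymptotics. For integers $s\ge0$ put
\[
 \psi^{(s)}(T)=2^{-s}\psi(2^sT),\qquad \Psi^{(s)}(T)=2^{-sd}\Psi(2^sT).
\]
If $\Psi$ is unbounded, comparison with an integral shows that $\Psi^{(s)}$ is asymptotic to the mean of $\cN_{\psi^{(s)}}$.

\begin{thm}\label{thm:schmidt}
Let $A$ be arbitrary, and let $\psi$ be an approximation function with $\Psi$ unbounded. Schmidt's formula holds for all the functions $T\mapsto\gamma_1\psi(\gamma_2T)$, $\gamma_1,\gamma_2>0$, if and only if
\begin{equation}\tag{\textbf{U}}\label{eq:U}
 \sup_{s\ge0}\sigma_A(\psi^{(s)},\Psi^{(s)})<\infty
\end{equation}
and, for some $z>0$,
\begin{equation}\tag{\textbf{L}}\label{eq:L}
 \sum_{k\le K,\ N_k>z\Psi_k}V_k=o(\Psi_K)\qquad(K\to\infty).
\end{equation}
\end{thm}

Condition \eqref{eq:L} is of Lindeberg type. Condition \eqref{eq:U} is a counterpart of Nagaev's criterion for the strong law of large numbers for independent variables \cite{Nag72}.

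\begin{rem}[Why rescalings appear]
Schmidt's formula can hold for $\psi$ and fail for $\psi/2$; see Section~\ref{sec:rescale}. Hence no criterion that is insensitive to constant factors can decide it for an arbitrary single $\psi$.
\end{rem}

\subsection{Applications}\leavevmode

\medskip
\noindent\emph{Order of growth.}
Corollary~\ref{cor:loglog} shows that the one-scale data $N_k,M_k$ determine the upper order of $\cN_\psi$ to within an iterated logarithm. Letting $\Phi$ grow slowly recovers the Kim--Neckrasov theorem, with no regularity assumption (Corollary~\ref{cor:01}).

\medskip
\noindent\emph{The critical exponent.}
Let $a_t=\operatorname{diag}(e^{t/m}I_m,e^{-t/n}I_n)$, let $\lambda_i$ denote successive minima in the supremum norm, and put
\[
 \Delta_k=\prod_{i=1}^d\min\{1,\lambda_i(a_{nk\log2}\Lambda)\}.
\]
For $\psi(T)=\gamma T^{-n/m}$, almost every target has infinitely many solutions exactly when $\sum_k\Delta_k=\infty$ \cite[Proposition~2.2]{KN}. Suppose that $\min\{m,n\}=1$, which includes all toral translations. Theorem~\ref{thm:critical} shows that Schmidt's formula holds for this $\psi$ if and only if
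\begin{equation}\label{eq:crit}
 \sum_{k:\ k\Delta_k<u}\Delta_k<\infty\ \text{ for all }u>0,
 \quad\text{and}\quad\{k:k\Delta_k<1\}\text{ has density zero}.
\end{equation}

\subsection{Outline of the proofs}

The zero--one law of \cite{KN} rests on estimates for pairs of scales. For large deviations of the count we need arbitrarily many scales at once, and we need lower bounds as well as upper bounds. We take from \cite{KN} the one-scale lattice estimates and the exterior-algebra treatment of pairs. Lemma~\ref{lem:chain} extends their intersection bound to any number of scales, and this gives the upper bound in Theorem~\ref{thm:growth}.

For the lower bound, we perturb the target at each scale by an amount comparable to the box at that scale. The perturbed targets form a random walk on $\R^d/\Lambda$. Nummelin's splitting technique \cite{Num78} extracts from this walk a random set of scales with an exact renewal property. A stopping argument in the style of Hoffmann-J{\o}rgensen \cite{HJ74} then converts tail bounds into light sets.

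For Theorem~\ref{thm:schmidt}, a smaller perturbation makes distant groups of scales exactly independent. In a central moment of order $p$, only lists with at least $p/2$ dependent consecutive pairs survive. Shrinking the boxes multiplies $D$ by a large factor for each such pair. The uniform bound \eqref{eq:U} therefore forces the central moments to be small.

\medskip
\noindent\textbf{Organization.}
Part~1 contains the applications, and Part~2, which does not depend on it, contains the proofs. Section~\ref{sec:prelim} collects lattice estimates. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:growth}, and Section~\ref{sec:asym} proves Theorem~\ref{thm:schmidt}. Section~\ref{sec:end} gives two examples and a question.

\medskip
\noindent\textbf{Conventions.}
The letters $C,c$ denote positive constants that may change from line to line. Unless stated otherwise, they and the constants in $\ll,\asymp,O(\cdot)$ depend only on $m$ and $n$. In particular they do not depend on $A$ or $\psi$.

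\part{Applications}

Besides the main theorems, this part uses some estimates from Sections~\ref{sec:prelim} and~\ref{sec:upper}. There $E_k$ is the event that a solution exists at scale $k$, up to constants, and $Y_\cK=\sum_{k\in\cK}N_k\one_{E_k}$.

\section{Order of growth}

\begin{cor}\label{cor:loglog}
Consider the pair of conditions
\begin{equation}\label{eq:simple}
 \fm\{k:N_k>z\Phi_k\}<\infty,\qquad
 \sup_j\,2^{-j}\sum_{k\in I_j,\ N_k\le z\Phi_k}V_k<\infty .
\end{equation}
If no $z$ satisfies both, then $\limsup\cN_\psi/\Phi=\infty$ almost everywhere. If some $z$ does, then $\limsup\cN_\psi/(\Phi\log\log\Phi)<\infty$ almost everywhere. For $\Phi(T)=T^\beta$ with $\beta>0$, we have $\limsup\cN_\psi/\Phi<\infty$ almost everywhere if and only if the first condition holds for some $z$.
\end{cor}

\begin{proof}
Suppose that $\Sigma(z)<\infty$. The first condition then holds, and $c_1(I_j,z2^j)\le1$ for large $j$. Since $M_{k,\ell}\ll1$, a $(1,z2^j)$-light set has $\sum V_k\ll z2^j$. The removed corners with $N_k\le z\Phi_k$ have $\sum V_k=\sum N_kM_k\le z2^{j+1}$. So \eqref{eq:simple} holds, and Theorem~\ref{thm:growth} gives the first assertion.

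If the first condition holds, Lemma~\ref{lem:chain} lets us omit the scales with $N_k>z\Phi_k$ from the bound \eqref{eq:count}. When $\Phi(T)=T^\beta$, the remaining terms are bounded by a geometric series. In general we apply Lemma~\ref{lem:exp} to the remaining corners of $I_j$, with $y=z2^{j+1}$ and $u=Cy\log j$, and use the Borel--Cantelli lemma.
\end{proof}

\begin{cor}\label{cor:01}
For every $A$ and every approximation function $\psi$, the set $W_A(\psi)$ is null if $\fm(\Z_{\ge0})<\infty$, and conull otherwise.
\end{cor}

\begin{proof}
The convergence case follows from \eqref{eq:count} and Lemma~\ref{lem:chain}. In the divergence case, the sum $S_K$ of $M_k$ over the corners $k\le K$ tends to infinity, by \eqref{eq:mono}. Choose $\Phi$ with $\Phi_K=1+S_K^{1/2}$. As $M_k\le V_k$, conditions \eqref{eq:simple} would make $S_K/\Phi_K$ bounded. So they fail, and $\cN_\psi$ is unbounded almost everywhere.
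\end{proof}

Under the hypothesis of the Kim--Neckrasov theorem, plateaus have bounded length, and Corollary~\ref{cor:01} is that theorem.

\begin{rem}[The badly approximable case]
If $A$ is badly approximable, Schmidt's formula holds whenever $\Psi$ is unbounded. Indeed, for large $k$ the successive minima of $\Lambda$ with respect to $\cB(r_k,T_k)$ have ratios bounded in terms of $A$. By Lemma~\ref{lem:KN}, either $N_k\ll V_k$ or $N_k\ll_A1$. Monotonicity of $\psi$ always gives
\begin{equation}\label{eq:VPsi}
 \sum_{k\le K}V_k\ll\Psi_K,
\end{equation}
so \eqref{eq:L} holds. Use \eqref{eq:VPsi} for scales of the first kind and Lemma~\ref{lem:exp} for corners of the second kind. Then \eqref{eq:count} gives $\limsup\cN_\psi/\Psi\ll1$ almost everywhere, for every such $\psi$. This yields \eqref{eq:U} by Theorem~\ref{thm:growth}.
\end{rem}

\section{The critical exponent}

In this section $\psi_\gamma(T)=\gamma T^{-n/m}$. For this function, plateaus have length $O(1)$ and $\Psi(T)\sim2^dn\gamma^m\log T$. Lemma~\ref{lem:KN} gives $M_k\asymp_\gamma\Delta_k$ and $N_k\asymp_\gamma1/\Delta_k$.

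\begin{thm}\label{thm:critical}
If $\min\{m,n\}=1$, the following are equivalent:
\begin{enumerate}
\item Schmidt's formula holds for $(A,\psi_\gamma)$ for some $\gamma>0$;
\item it holds for every $\gamma>0$;
\item condition \eqref{eq:crit} holds.
\end{enumerate}
For arbitrary $m,n$, statement \textup{(1)} implies \textup{(3)}. Moreover, \textup{(3)} implies \textup{(2)} if the range of summation in \eqref{eq:crit} is enlarged to $k\Delta_k<u\log\log k$.
\end{thm}

The restriction on $m,n$ enters only through the following lemma.

\begin{lem}\label{lem:level}
Let $\min\{m,n\}=1$ and $y\ge2$. An interval of length $\log y$ contains $O(1)$ scales $k$ with $y\le1/\Delta_k<2y$.
\end{lem}

\begin{proof}
We may assume that $y$ is large and that the interval has length $c\log y$ with $c$ small. Let $S$ be the set of scales in question. Fix $k\in S$, put $\Lambda'=a_{nk\log2}\Lambda$, and fix independent vectors realizing its minima $\lambda_i$. We claim that the distances $|\ell-k|$, for $\ell\in S\setminus\{k\}$, lie in $O(1)$ dyadic ranges.

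The map $g=a_{n(\ell-k)\log2}$ multiplies one coordinate by $e^{-(d-1)w}$ and all others by $e^w$, where $|w|\asymp|\ell-k|$. Let $\Gamma\subset\Lambda'$ have rank $i$, and let its span make the angle $\theta(\Gamma)$ with the distinguished axis. Then
\begin{equation}\label{eq:angle}
 \rho(\Gamma):=\frac{\covol(g\Gamma)}{\covol(\Gamma)}
 \asymp\max\{e^{iw}\sin\theta(\Gamma),\ e^{-(d-i)w}\cos\theta(\Gamma)\}.
\end{equation}
After discarding $O(1)$ dyadic ranges, we may assume that $|w|$ is large and that no $|\log\lambda_i|$ lies in $[|w|/(2d),2d|w|]$. Let $\Gamma_\pm$ be the primitive sublattices spanned by the chosen vectors with $\lambda_i<e^{\pm2d|w|}$. Let $\Gamma_0$ be the one spanned by the $v\in\Lambda'$ with $|gv|\le1$. Since $\lambda_1\le y^{-1/d}$ and $\lambda_d\gg y^{1/d}$,
\[
 \{0\}\ne\Gamma_-\subset\Gamma_0\subset\Gamma_+\ne\Lambda'.
\]
By Minkowski's second theorem, $\covol(\Gamma)\gg\Delta_k$ and $\covol(g\Gamma)\gg\Delta_\ell$ for every $\Gamma$. The same theorem gives $\covol(g\Gamma_0)\ll\Delta_\ell$ and $\covol(\Gamma_\pm)\ll e^{|w|/2}\Delta_k$. As $\Delta_k\asymp\Delta_\ell$, we get $\rho(\Gamma_0)\ll1$ and $\rho(\Gamma_\pm)\gg e^{-|w|/2}$. Now \eqref{eq:angle} yields
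\begin{align*}
 e^{-d|w|}&\ll\sin\theta(\Gamma_+)\le\sin\theta(\Gamma_0)\ll e^{-|w|}&&\text{if }w>0,\\
 e^{-d|w|}&\ll\cos\theta(\Gamma_-)\le\cos\theta(\Gamma_0)\ll e^{-|w|}&&\text{if }w<0.
\end{align*}
For fixed $k$ there are fewer than $d$ possibilities for each of $\Gamma_\pm$. The claim follows.

If $\#S\ge2\cdot8^h$, the pigeonhole principle gives sets $S=S_0\supset\dots\supset S_h$ with $0<\diam S_{i+1}\le\frac18\diam S_i$. For each $i$, a fixed point of $S_h$ is at distance between $\frac12\diam S_i$ and $\diam S_i$ from some point of $S_i$. The claim then gives $h\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
If the series in \eqref{eq:crit} converge, any two of the sets $\{k:k\Delta_k<u\}$ differ by a set with $\sum1/k<\infty$, which has density zero. In that case the density condition in \eqref{eq:crit} is equivalent to \eqref{eq:L}.

Assume (1). Section~\ref{sec:nec} derives \eqref{eq:L} from Schmidt's formula for a single function, so only the series remain to be checked. Suppose that one of them diverges. Choose a set $B$ of scales with $k\Delta_k<u$, at most one in each plateau, such that $\sum_B\Delta_k=\infty$. The boxes $\cB_k'=\frac18\cB(r_k,T_k)$, $k\in B$, are the boxes at the corners of a step function. By Corollary~\ref{cor:01}, for almost every $\bb$ there are infinitely many $k\in B$ for which $\cB_k'$ contains a point $v_0\in\Lambda-(\bb,0)$.

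Choose $v_1\in\Lambda\cap\cB_k'$ whose $\bq$-component has the largest norm, say $Q_1$. For one choice of sign, the $\bq$-component of $v_0\pm3v_1$ has norm $Q\ge3Q_1$. The points $v_0\pm3v_1+v$, with $v\in\Lambda\cap\cB_k'$, give $\gg_{\gamma,u}k$ solutions with $\frac23Q\le|\bq|\le\frac43Q$. In particular $Q\to\infty$, and also $Q\le T_k$. But (1) allows only $o(\log Q)$ such solutions. This proves (3).

Assume (3). Each $\psi_1^{(s)}$ is some $\psi_\gamma$. By Theorems~\ref{thm:growth} and~\ref{thm:schmidt}, it therefore suffices to prove that $\limsup\cN_{\psi_\gamma}/\Psi\ll1$ almost everywhere, uniformly in $\gamma$. Fix $\gamma$, take $\Phi=\Psi$, and let $\eps>0$ be small. By (3) and Lemma~\ref{lem:chain}, almost surely only finitely many $E_k$ with $N_k>\eps\Psi_k$ occur. By Lemma~\ref{lem:exp} and \eqref{eq:VPsi}, the corners of $I_j$ with $N_k\le\eps2^j/\log j$ contribute $O(2^j)$ to $Y_{I_j}$, outside an event of probability at most $j^{-2}$. With the enlarged range of summation, almost surely only finitely many other corners contribute, and \eqref{eq:count} gives the last assertion of the theorem.

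Now let $\min\{m,n\}=1$, and put $B_j=\{k\in I_j:\eps2^j/\log j<N_k\le\eps2^{j+1}\}$. The set $I_j$ lies in an interval of length $O_\gamma(2^j)$, so Lemma~\ref{lem:level} gives $\fm(B_j)\ll_{\gamma,\eps}(\log j)/j$. Let $\kappa$ be the kernel of Section~\ref{sec:prelim}. By Lemmas~\ref{lem:schur} and~\ref{lem:chain} and \eqref{eq:pair},
\[
 \sum_{\substack{k,\ell\in B_j\\ \kappa(k,\ell)<j^{-4}}}\mu(E_k\cap E_\ell)
 \ll\fm(B_j)^2+j^{-2}\fm(B_j),
\]
which is summable in $j$. So almost surely, for large $j$, the $k\in B_j$ for which $E_k$ occurs satisfy $\kappa\ge j^{-4}$ pairwise. By Lemma~\ref{lem:schur} they lie in $O(1)$ intervals of length $O(\log j)$. Lemma~\ref{lem:level}, summed over dyadic $y$, now gives $Y_{B_j}\ll_\gamma\eps2^j$. Taking $\eps$ small in terms of $\gamma$, we get $Y_{I_j}\ll2^j$ for large $j$, and \eqref{eq:count} completes the proof.
\end{proof}

\part{Proofs of the counting laws}

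\section{Lattice-counting preliminaries}\label{sec:prelim}

For a box $\cB=\cB(r,T)$ write $N(\cB)=N_A(r,T)$ and $M(\cB)=M_A(r,T)$. Put $\cB_{k,\ell}=\cB(r_k,T_\ell)$ and $\cB_k=\cB_{k,k}$. Let $\Gamma(\cB)$ be the primitive sublattice spanned by $\Lambda\cap\cB$. We call $\cB$ \emph{full} if $\Gamma(\cB)=\Lambda$. In that case $\Lambda+d\cB=\R^d$.

The next lemma restates \cite[Lemmas~5.2 and~9.1]{KN}. The proofs there use only Minkowski's second theorem and standard lattice-point bounds, and their constants depend only on $m,n$.

\begin{lem}\label{lem:KN}
Let $\lambda_i(\cB)$ be the successive minima of $\Lambda$ with respect to $\cB$. Then
\[
 N(\cB)\asymp\prod_{i=1}^d\max\{1,\lambda_i(\cB)^{-1}\},\qquad
 M(\cB)\asymp\prod_{i=1}^d\min\{1,\lambda_i(\cB)^{-1}\}.
\]
Each primitive sublattice $\Gamma\subset\Lambda$ determines numbers $\omega_{a,b}\ge0$, indexed by the integers $a,b\ge0$ with $a+b=d-\rank\Gamma$, such that
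\[
 M_A(r,T)\ll F_\Gamma(r,T):=\max_{a,b}\omega_{a,b}T^ar^b
\]
for all $r,T>0$. The two sides are comparable if $\Gamma=\Gamma(\cB(r,T))$.
\end{lem}

By the first part, a fixed dilation changes $N$ and $M$ by bounded factors. Moreover, for $\cB\subset\cB'$ and $0<t\le1$,
\begin{gather}
 M(\cB)\ll M(\cB')\ll1,\qquad M(\cB)\asymp1\ \text{ if $\cB$ is full},\label{eq:mono}\\
 N(t\cB)\ll1+tN(\cB),\qquad M(t\cB)\ll tM(\cB)\ \text{ if $\cB$ is not full}.\label{eq:shrink}
\end{gather}
In particular $M_{k,h}M_{h,\ell}\ll M_{k,\ell}$ for $k\le h\le\ell$. Hence
\begin{equation}\label{eq:delete}
 \text{deleting one entry from a list multiplies $D$ by $O(1)$.}
\end{equation}

Define a symmetric kernel on the corners as follows. Put $\kappa(k,k)=1$. For $k<\ell$, put $\kappa(k,\ell)=0$ if $\cB_{k,\ell}$ is full, and $\kappa(k,\ell)=\sqrt{M_kM_\ell}/M_{k,\ell}$ otherwise. By \eqref{eq:mono}, $\kappa\ll1$ and
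\begin{equation}\label{eq:pair}
 M_{k,\ell}^{-1}\ll1+\kappa(k,\ell)/\sqrt{M_kM_\ell}.
\end{equation}
The case analysis in the next proof follows \cite[Lemmas~9.2 and~9.3]{KN}.

\begin{lem}\label{lem:schur}
For each corner $k$ and each $R\ge1$, the corners $\ell$ with $\kappa(k,\ell)\ge e^{-R}$ lie in $O(1)$ strings of $O(R)$ consecutive corners. Consequently, $\kappa$ and its entrywise square root have row sums $O(1)$, and hence norm $O(1)$ on $\ell^2$.
\end{lem}

\begin{proof}
Let $k<\ell$ be corners with $\kappa(k,\ell)\ge e^{-R}$, and let $h$ be the number of corners in $(k,\ell]$. Then $T_\ell\ge2^hT_k$ and $r_\ell\le2^{-h}r_k$. Put $\Gamma=\Gamma(\cB_{k,\ell})$, $\nu=d-\rank\Gamma\ge1$, and $F_i=F_\Gamma(r_i,T_i)$. Lemma~\ref{lem:KN} gives
\[
 e^{-2R}\ll\frac{F_k}{F_\Gamma(r_k,T_\ell)}\cdot\frac{F_\ell}{F_\Gamma(r_k,T_\ell)},
\]
and both factors are at most $1$. If $F_k$ is attained by a monomial with $a\ge1$, or $F_\ell$ by one with $b\ge1$, then one factor is at most $2^{-h}$, and so $h\ll R$. Otherwise $F_k=\omega_{0,\nu}r_k^\nu$ and $F_\ell=\omega_{\nu,0}T_\ell^\nu$. The product is at most $\min\{F_k/F_\ell,F_\ell/F_k\}$, so
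\[
 \bigl|\log(\omega_{0,\nu}r_k^\nu)-\log(\omega_{\nu,0}T_\ell^\nu)\bigr|\ll R.
\]
Given $\Gamma$ and one of the two indices, this confines the other index to $O(R)$ consecutive corners. When one index is fixed the boxes $\cB_{k,\ell}$ are nested, so at most $d$ proper sublattices $\Gamma$ arise.
\end{proof}

Let $X=\R^d/\Lambda$, with Haar probability measure $\mu$. We view $x\in X$ as a coset. For $S\subset\R^d$, put $Z_S(x)=\#(S\cap x)$ and let $[S]$ be the image of $S$ in $X$. Then $\int Z_S\,d\mu=\vol S$. Translating by a point of the coset shows that
\begin{equation}\label{eq:cluster}
 N_k\one_{[L\cB_k]}\le Z_{(L+1)\cB_k},\qquad Z_{L\cB_k}\le N(2L\cB_k)\ll_LN_k .
\end{equation}
Put $x_\bb=\Lambda-(\bb,0)$. If $\bb\in\T^m$ and $\bv\in[0,1)^n$ are independent and uniform, then $x=x_\bb+(0,\bv)$ is uniform in $X$. We always relate $x$ and $\bb$ in this way.

\section{Multi-scale intersections}\label{sec:upper}

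Fix $L\ge2$ and put $E_k=[L\cB_k]$. Constants in this section may depend on $L$. We take $L=7$ everywhere except in Section~\ref{sec:suff}. For a finite set $J$ of scales put $M(J)=D(J)\prod_{k\in J}M_k$.

\begin{lem}\label{lem:chain}
We have $\mu(\bigcap_{k\in J}E_k)\le C^{\#J}M(J)$. If $\fm(B)<\infty$, then almost every $x$ lies in $E_k$ for only finitely many $k\in B$.
\end{lem}

\begin{proof}
Let $J=\{k_1<\dots<k_h\}$. Unfolding gives
\[
 \int\prod_{a=1}^hZ_{(L+1)\cB_{k_a}}\,d\mu
 =\sum_{v_2,\dots,v_h\in\Lambda}\vol\{v_1\in\R^d:v_1+\dots+v_a\in(L+1)\cB_{k_a}\text{ for all }a\}.
\]
A nonzero term has $v_a\in(2L+2)\cB_{k_{a-1},k_a}$ for all $a\ge2$. The conditions for $a=1$ and $a=h$ show that each term is $O(r_{k_h}^mT_{k_1}^n)$. So the sum is at most
\[
 C^hr_{k_h}^mT_{k_1}^n\prod_{a=2}^hN(\cB_{k_{a-1},k_a})=C^hD(J)\prod_{k\in J}V_k .
\]
Divide by $\prod_JN_k$ and use \eqref{eq:cluster}. The sets $E_k$ increase along a plateau, so the second assertion follows from the case $h=1$ and the Borel--Cantelli lemma.
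\end{proof}

For a random set $H$ of corners put $Y_\cK(H)=\sum_{k\in\cK\cap H}N_k$. We write $Y_\cK$ when $H$ is the set of corners $k$ with $x\in E_k$. If a list $\ell_0,\dots,\ell_p$ has underlying set $J$, then
\begin{equation}\label{eq:identity}
 N_{\ell_0}\cdots N_{\ell_p}M(J)=V_{\ell_0}\cdots V_{\ell_p}D(\ell_0,\dots,\ell_p),
\end{equation}
because each repetition of a scale $\ell$ contributes a factor $M_\ell^{-1}$ to $D$.

Suppose that $\PP(J\subset H)\le C^{\#J}M(J)$ for all finite $J$. Expanding the powers and using \eqref{eq:identity} and \eqref{eq:delete}, we get, for $k\in\cK$ and $p\ge1$,
\begin{equation}\label{eq:moments}
 \EE\bigl[\one_{k\in H}Y_\cK(H)^p\bigr]\le C^pM_kQ_p(k,\cK),\qquad
 \EE\bigl[Y_\cK(H)^p\bigr]\le C^pQ_p(k,\cK).
\end{equation}
For a finite set $B$ of corners, \eqref{eq:pair} and Lemma~\ref{lem:schur} give
\begin{equation}\label{eq:second}
 \EE\bigl[\#(B\cap H)^2\bigr]\ll\fm(B)+\fm(B)^2 .
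\end{equation}

\begin{lem}\label{lem:exp}
Let $\cK$ be a finite set of corners on which $N_k\le y$. For $u\ge0$,
\[
 \mu\Bigl\{Y_\cK>C\sum_{k\in\cK}V_k+u\Bigr\}\le e^{-cu/y}.
\]
\end{lem}

\begin{proof}
Let $\theta=c/y$ with $c$ small. Then $e^{\theta Y_\cK}\le\prod_{k\in\cK}(1+2\theta N_k\one_{E_k})$, so Lemma~\ref{lem:chain} gives
\[
 \int e^{\theta Y_\cK}d\mu\le\sum_{J\subset\cK}(C\theta)^{\#J}D(J)\prod_{k\in J}V_k .
\]
Cut $J$ into runs at the consecutive pairs with $\kappa=0$. Each cut accounts for a factor $O(1)$ in $D(J)$. After increasing $C$, the sum is therefore at most the exponential of the same sum taken over single nonempty runs. For a run $k_1<\dots<k_h$,
\[
 D(k_1,\dots,k_h)\prod_aV_{k_a}
 =\sqrt{V_{k_1}V_{k_h}}\prod_{a=2}^h\kappa(k_{a-1},k_a)\sqrt{N_{k_{a-1}}N_{k_a}}.
\]
By Lemma~\ref{lem:schur}, the sum of this over runs of length $h$ is at most $(Cy)^{h-1}\sum_\cK V_k$. Summing over $h$ gives $\int e^{\theta Y_\cK}d\mu\le\exp(C\theta\sum_\cK V_k)$. Now apply Markov's inequality.
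\end{proof}

\begin{prop}\label{prop:upper}
For every finite set $I$ of corners and $z>0$, we have $\mu\{Y_I>Cz\}\ll\Pi(I,z)$.
\end{prop}

\begin{proof}
Let $H\subset I$ be a random set, $G$ an event, and $\cK_0=I,\cK_1,\dots,\cK_h$ subsets of $I$. By considering the least $p$ with $H\not\subset\cK_p$, we see that
\begin{equation}\label{eq:peel}
 \PP(G)\le\PP(G,\ H\subset\cK_h)+\sum_{p=1}^h\ \sum_{k\in\cK_{p-1}\setminus\cK_p}\PP(G,\ k\in H\subset\cK_{p-1}).
\end{equation}
Take $H=\{k\in I:x\in E_k\}$ and $G=\{Y_I>Cz\}$. For $p\ge1$ let $\cK_p$ be a light set realizing $c_p=c_p(I,z)$. If $H\subset\cK_p$, then $Y_I=Y_{\cK_p}$. For large $C$, \eqref{eq:moments} and Markov's inequality therefore give
\[
 \mu(G)\ll2^{-h}+\sum_{p=1}^h2^{-p}c_p .
\]
(For $\cK_0$ we use only $\mu(E_k)\ll M_k$ and $\mu(G)\le1$.) Choose the least $h$ with $c_{h+1}>1$, or let $h\to\infty$ if there is none.
\end{proof}

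\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:growth}]
A solution with $T_k\le|\bq|<T_{k+1}$ gives a point of $x$ in $2\cB_k$, and the boxes increase along each plateau. By \eqref{eq:cluster}, for $T_K\le T<T_{K+1}$,
\begin{equation}\label{eq:count}
 \cN_\psi(\bb,T)\ll N_K\one_{E_K}(x)+\sum_{\text{corners }k<K}N_k\one_{E_k}(x).
\end{equation}
Suppose that $\Sigma(z)<\infty$. By Lemma~\ref{lem:chain}, almost surely the first term is at most $z\Phi_K$ for large $K$. By Proposition~\ref{prop:upper}, almost surely $Y_{I_j}\ll z2^j$ for large $j$. Summing over $j$ gives $\limsup\cN_\psi/\Phi\ll z$.
\end{proof}

\section{A renewal structure}\label{sec:lower}

\subsection{Construction}

\begin{prop}\label{prop:renewal}
A random set $H$ of corners can be defined jointly with a uniform point $x\in X$ so that:
\begin{enumerate}
\item if $k\in H$, then $x\in[7\cB_k]$;
\item conditionally on $k\in H$, the sets $H\cap[0,k)$ and $H\cap(k,\infty)$ are independent;
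\item $c^{\#J}M(J)\le\PP(J\subset H)\le C^{\#J}M(J)$ for every finite set $J$ of corners.
\end{enumerate}
\end{prop}

\begin{proof}
All indices in this proof are corners. Choose, independently, $x$ uniform in $X$, points $\zeta_k=(\bu_k,\bv_k)$ uniform in $3\cB_k$, and numbers $\omega_k$ uniform in $[0,1]$. Put
\[
 x_k^-=x+\Bigl(-\sum_{i\ge k}\bu_i,\ \sum_{i<k}\bv_i\Bigr),\qquad x_k^+=x_k^-+\zeta_k .
\]
From one corner to the next, $r_k$ at least halves and $T_k$ at least doubles. Hence $x_k^--x\in[6\cB_k]$. If $k'$ is the corner after $k$, then $x_{k'}^-=x_k^+$. The first point $x_k^-$ is uniform and independent of all the $\zeta_i,\omega_i$, because $x$ is. So these points form a random walk on $X$ with independent steps $\zeta_k$.

The $k$-th step has density $h_k=Z_{3\cB_k}/\vol(3\cB_k)$ on $X$. Put $g_k=Z_{\cB_k}/\vol\cB_k$. By \eqref{eq:cluster}, $g_k\ll1/M_k$ everywhere and $h_k\gg1/M_k$ on $[2\cB_k]$. Thus, for some $c_0=c_0(m,n)>0$,
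\[
 c_0M_kg_k(y)g_k(y')\le h_k(y'-y)\qquad(y,y'\in X).
\]
Declare that $k\in H$ when
\[
 \omega_kh_k(x_k^+-x_k^-)<c_0M_kg_k(x_k^-)g_k(x_k^+).
\]
This forces $x_k^-\in[\cB_k]$, which proves (1). Given the walk up to $x_k^-$ and the earlier $\omega_i$, the probability that $k\in H$ and $x_k^+\in dy$ is $c_0M_kg_k(x_k^-)g_k(y)\,d\mu(y)$. So, given $k\in H$, the point $x_k^+$ has density $g_k$ whatever the past. This proves (2).

Next, $\PP(k\in H)=c_0M_k$, and for $k<\ell$,
\[
 \PP(\ell\in H\mid k\in H)=c_0M_\ell\sum_{v\in\Lambda}f(v).
\]
Here $f$ is the continuous density on $\R^d$ of $\xi_k+\sum_{k<i<\ell}\zeta_i-\xi_\ell$, where $\xi_k,\xi_\ell$ are further independent points, uniform in $\cB_k,\cB_\ell$. It is a product of even unimodal densities of one variable. Each factor is at most $1/(2a)$ and is supported in $[-5a,5a]$, where $a=r_k$ or $a=T_\ell$ according to the coordinate. Such a density has mass at least $\frac12$ outside $[-a/2,a/2]$, so it is at least $1/(18a)$ on that interval. Hence
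\[
 \sum_{v\in\Lambda}f(v)\asymp N(\cB_{k,\ell})/\vol\cB_{k,\ell}\asymp1/M_{k,\ell}.
\]
Together with (2), this gives (3).
\end{proof}

For the rest of this section, $H$ is this random set.

\begin{prop}\label{prop:lower}
For every finite set $I$ of corners and $z>0$, we have $\Pi(I,Cz)\ll\PP(Y_I(H)>z)$.
\end{prop}

\begin{proof}
Let $G=\{Y_I(H)>z\}$ and $\PP_k=\PP(\,\cdot\mid k\in H)$. Fix $p\ge1$ and put
\[
 \cK=\{k\in I:\PP_k(G)\le2^{-p/4}\},\qquad B=I\setminus\cK.
\]
We first show that $\cK$ is light. Let $Y_k^+=Y_{\cK\cap[k,\infty)}(H)$, and let $h\ge1$ be an integer. If $Y_k^+>hz$, there is a least $\ell\in\cK$ with $Y_{\cK\cap[k,\ell]}(H)>z$. Then $\ell\in H$ and $Y_\ell^+>(h-1)z$. The existence of such an $\ell$ implies $G$, and the event that it takes a given value depends only on $H\cap[k,\ell]$. By Proposition~\ref{prop:renewal}(2) and induction on $h$,
\[
 \PP_k(Y_k^+>hz)\le2^{-hp/4}\qquad(k\in\cK).
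\]
The $p$-th moment of $Y_k^+$ under $\PP_k$ is thus at most $z^p\sum_{h\ge0}(h+1)^p2^{-hp/4}\le(Cz)^p$. Property (2) is symmetric in time, so the same holds for the sum over $\cK\cap[0,k]$. By \eqref{eq:identity} and the lower bound in Proposition~\ref{prop:renewal}(3), we get $Q_p(k,\cK)\le(Cz)^p$ for all $k\in\cK$.

To bound the removed mass, use the Cauchy--Schwarz inequality and \eqref{eq:second}:
\[
 2^{-p/2}\fm(B)^2\ll\bigl(\EE[\one_G\,\#(B\cap H)]\bigr)^2\ll\PP(G)\bigl(\fm(B)+\fm(B)^2\bigr).
\]
So $\min\{1,c_p(I,Cz)\}\ll2^{p/2}\PP(G)$. Multiply by $2^{-p}$ and sum over $p$.
\end{proof}

\begin{lem}\label{lem:QIA}
Let $J_1,J_2,\dots$ be finite sets of corners, each lying entirely before the later ones. Let $G_j=\{Y_{J_j}(H)>z_j\}$, where $z_j\ge0$. If $\sum\PP(G_j)=\infty$, then $\PP(\limsup G_j)>0$.
\end{lem}

\begin{proof}
For $k\in J_j$, let $a_k$ be the probability that the partial sums of $Y_{J_j}(H)$, taken from the left, first exceed $z_j$ at $k$. Define $a_k'$ in the same way from the right. Both families sum to $\PP(G_j)$ over $J_j$, and $a_k,a_k'\ll M_k$. For $i<j$, Proposition~\ref{prop:renewal} and \eqref{eq:pair} give
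\begin{align*}
 \PP(G_i\cap G_j)&=\sum_{k\in J_i,\ \ell\in J_j}a_ka_\ell'\frac{\PP(k,\ell\in H)}{\PP(k\in H)\PP(\ell\in H)}\\
 &\ll\PP(G_i)\PP(G_j)+\sum_{k\in J_i,\ \ell\in J_j}\kappa(k,\ell)\sqrt{a_ka_\ell'}.
\end{align*}
With $S_h=\sum_{j\le h}\PP(G_j)$, Lemma~\ref{lem:schur} yields $\sum_{i,j\le h}\PP(G_i\cap G_j)\ll S_h^2+S_h$. The Kochen--Stone lemma \cite{KS64} completes the proof.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:growth}}

Put
\[
 \Omega_K=\bigcup_{k\le K}\cB_k,\qquad
 U_t(x)=\limsup_{K\to\infty}\frac{Z_{t\Omega_K}(x)}{\Phi_K},
\]
and let $\beta$ be the essential supremum of $U_8$. The lower bound follows from two claims.

\smallskip
\noindent\textbf{Claim 1.} $\sigma_A(\psi,\Phi)\ll\beta$.

\begin{proof}
Let $z>\beta$ be finite. Suppose that $\fm\{k:N_k>z\Phi_k\}=\infty$. From each plateau meeting this set, select a scale in it with maximal $M_k$. The selected scales are the corners of the step function $T\mapsto\max\{r_k:k\text{ selected},\ T_k\ge T\}$, and their boxes are unchanged. Apply Lemma~\ref{lem:QIA} to that function, with singletons $J_j$ and $z_j=0$. With positive probability, $x\in[7\cB_k]$ for infinitely many selected $k$. Then $U_8(x)\ge z$ by \eqref{eq:cluster}, a contradiction. So the first term of $\Sigma(z)$ is finite.

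By \eqref{eq:shrink} and \eqref{eq:cluster}, there are $t,N_0>0$ depending only on $m,n$ such that $Z_{t\cB_k}\le N_k/2$ whenever $N_k\ge N_0$. Let $I_j'=\{k\in I_j:N_k\ge N_0\}$ and $I_j''=I_j\setminus I_j'$. If $k\in I_j'\cap H$, then $x$ has at least $N_k/2$ points in $8\cB_k\setminus t\cB_k$. A point $(\bu,\bv)$ of this set has $|\bu|\asymp r_k$ or $|\bv|\asymp T_k$, so it lies in such a set for only $O(1)$ corners $k$. Hence, with $K=\max I_j$, almost surely for large $j$,
\[
 Y_{I_j'}(H)\ll Z_{8\Omega_K}(x)\le z2^{j+1}.
\]

For the other corners, let $v_j=\sum_{k\in I_j''}V_k$. Let $W_j$ count the points of $x$ in the disjoint sets $\{(\bu,\bv)\in\cB_k:|\bv|>T_k/2\}$, $k\in I_j''$. Then $\EE W_j\asymp v_j$. Since $N_k<N_0$ on $I_j''$, \eqref{eq:cluster} and \eqref{eq:second} give $\EE W_j^2\ll v_j+v_j^2$. Suppose that $v_j>Cz2^j$ for infinitely many $j$, with $C$ large. By the Paley--Zygmund inequality, the events $\{W_j\ge z2^{j+1}\}$ then have probability bounded below along those $j$. This gives $U_8\ge z$ on a set of positive measure, which is impossible. So $v_j\ll z2^j$ for large $j$. Proposition~\ref{prop:renewal}(1) and Lemma~\ref{lem:exp} now give $Y_{I_j''}(H)\le Y_{I_j''}\ll z2^j$ for large $j$, almost surely.

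Thus, almost surely, only finitely many of the events $\{Y_{I_j}(H)>Cz2^j\}$ occur. By Lemma~\ref{lem:QIA} their probabilities are summable. Proposition~\ref{prop:lower} gives $\Sigma(Cz)<\infty$ for a larger $C$.
\end{proof}

\noindent\textbf{Claim 2.} For almost every $\bb$, $\limsup\cN_\psi(\bb,T)/\Phi(T)\ge32^{-d}\beta$.

\begin{proof}
If $A\Z^n$ is not dense in $\T^m$, its closure is null. For $\bb$ outside the closure, $Z_{8\Omega_K}(x)$ is bounded in $K$, so $\beta=0$. We may therefore assume density, and we take $0<a<\beta$. For any $S\subset\R^d$,
\[
 Z_{32S}(32x)=\sum_{y\in\frac1{32}\Lambda/\Lambda}Z_S(x+y),
\]
where $32x$ is the multiple in the group $X$. The map $x\mapsto32x$ preserves $\mu$, so $U_{1/4}>32^{-d}a$ on a set of positive measure. By Fubini's theorem, there are $\bv$ and a set $F\subset\T^m$ of positive measure such that this inequality holds at $x_\bb+(0,\bv)$ for all $\bb\in F$.

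For fixed $\bv'\in\R^n$, we have $\frac14\cB_k+(0,\bv')\subset\frac12\cB_k$ for large $k$. Since $\Phi$ is unbounded, it follows that $U_{1/2}(x+(0,\bv'))\ge U_{1/4}(x)$. Also $x_{\bb+A\bq}=x_\bb+(0,\bq)$. Hence $U_{1/2}(x_\bb)>32^{-d}a$ for all $\bb\in F+A\Z^n$, and this set is conull by density. Finally, $Z_{\frac12\Omega_K}(x_\bb)$ exceeds $\cN_\psi(\bb,T_K)$ by at most a bounded amount. Let $a\to\beta$.
\end{proof}

\section{The asymptotic formula}\label{sec:asym}

We now prove Theorem~\ref{thm:schmidt}. Throughout, $\Phi=\Psi$.

\subsection{Necessity}\label{sec:nec}

Schmidt's formula for $\psi^{(s)}$ and Theorem~\ref{thm:growth} give $\sigma_A(\psi^{(s)},\Psi^{(s)})\ll1$, which is \eqref{eq:U}. The case $s=0$ gives $z$ such that $B=\{k:N_k>z\Psi_k\}$ has finite mass. By Lemma~\ref{lem:chain}, almost every $\bb$ has only finitely many solutions that satisfy $T_k/2<|\bq|\le T_k$ and $|A\bq-\bb|_{\Z^m}<r_k$ for some $k\in B$. So the number of other solutions with $|\bq|\le T_K$ is almost surely asymptotic to $\Psi_K$. Up to a bounded error, its mean is at most $\Psi_K-c\sum_{k\in B,\,k\le K}V_k$. Fatou's lemma now gives \eqref{eq:L}.

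\subsection{Sufficiency}\label{sec:suff}

Fix $\gamma_1,\gamma_2$, and fix $z$ that exceeds the supremum in \eqref{eq:U} and satisfies \eqref{eq:L}. Constants may now depend also on $\gamma_1,\gamma_2,z$. Let
\[
 R(T)=\{(\bu,\bv):1\le\gamma_2|\bv|<T,\ |\bu|<\gamma_1\psi(\gamma_2|\bv|)\}.
\]
Its volume is comparable to $\Psi(T)$ for large $T$, and is asymptotic to the mean number of solutions for $\gamma_1\psi(\gamma_2\,\cdot)$ up to height $T/\gamma_2$. So it suffices to show, for each $\eps\in(0,1)$ and almost every $\bb$, that
\begin{equation}\label{eq:goal}
 Z_{R(T)}(x_\bb)=\vol R(T)+O(\eps\Psi(T))\qquad\text{for all large }T.
\end{equation}

\smallskip
\noindent\emph{Step 1: the hypothesis for small boxes.}
Put $\delta=\eps/(4d)$ and fix $t=2^{-s}\le\delta\eps^2$. Call $k\le\ell$ \emph{close} if $\delta\cB_{k,\ell}$ is not full. Let $\widetilde M_{k,\ell}=M(t\cB_{k,\ell})$. Define $\widetilde D$ and $\widetilde Q_p$ with $\widetilde M$ in place of $M$, keeping the factors $V_\ell$ in \eqref{eq:light} unchanged. By \eqref{eq:mono} and \eqref{eq:shrink},
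\begin{equation}\label{eq:gain}
 \widetilde M_{k,\ell}\ll M_{k,\ell}\ \text{ always},\qquad
 \widetilde M_{k,\ell}\ll\eps^2M_{k,\ell}\ \text{ if $k,\ell$ are close}.
\end{equation}
The box of $\psi^{(s)}$ at scale $k-s$ is $t\cB_k$, and the value of $\Psi^{(s)}$ there is $t^d\Psi_k$. Also $\widetilde M_{k,k}\asymp_tM_k$. The series for $(\psi^{(s)},\Psi^{(s)})$ converges at $z$. After shifting indices and cancelling powers of $t^d$, this says two things. First,
\[
 B=\{k:V_k>z\Psi_k\widetilde M_{k,k}\}\quad\text{has}\quad\fm(B)<\infty .
\]
Second, there are sets $\cK_{p,j}\subset I_j$ such that
\begin{gather}
 \widetilde Q_p(k,\cK_{p,j})\le(z2^j)^p\qquad(k\in\cK_{p,j}),\label{eq:tlight}\\
 \sum_j\pi_j<\infty,\quad\text{where}\quad\pi_j=\sum_{p\ge1}2^{-p}\min\{1,\fm(I_j\setminus\cK_{p,j})\}.\notag
\end{gather}

\smallskip
\noindent\emph{Step 2: decomposition of the region.}
For a plateau $[k',k]$ put $R_k=R(T_{k+1})\setminus R(T_{k'})$. If $T_K\le T<T_{K+1}$, then $R(T)$ is the disjoint union of the sets $R_k$ over the corners $k<K$ and a last piece $R'$, to which we assign the scale $K$. Choose $L=L(\gamma_1,\gamma_2)\ge2$ so that every piece $S$ of scale $k$ lies in $(L-1)\cB_k$. For such a piece put
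\[
 S^+=S+\eps\cB_k,\qquad S^-=\{v:v+\eps\cB_k\subset S\}.
\]
In the coordinates $(|\bu|/r_k,|\bv|/T_k)$, the boundary of $S$ consists of segments and a monotone curve, of total length $O(1)$. Hence $\vol(S^+\setminus S^-)\ll\eps V_k$. Moreover,
\begin{equation}\label{eq:sandwich}
 Z_{S^-}(y)\le Z_S(x_\bb)\le Z_{S^+}(y)\qquad\text{if }y-x_\bb\in[\eps\cB_k].
\end{equation}
For large $k$ we have $x-x_\bb\in[\frac\eps2\cB_k]$. If $k$ is not close to itself, then $[\eps\cB_k]=X$, and integrating \eqref{eq:sandwich} over $y$ gives
\begin{equation}\label{eq:good}
 Z_S(x_\bb)=\vol S+O(\eps V_k).
\end{equation}

We check that $Z_{R'}(x_\bb)-\vol R'=O(\eps\Psi_K)$ for large $K$, almost surely. If $K$ is not close to itself, this follows from \eqref{eq:good} and \eqref{eq:VPsi}. If $K$ is close to itself and $K\notin B$, then both terms are $O(N_K)$, and $N_K\ll\eps^2\Psi_K$ by \eqref{eq:gain}. For large $K\in B$, Lemma~\ref{lem:chain} and \eqref{eq:sandwich} give $Z_{R'}(x_\bb)=0$ almost surely. Also $M_K\to0$ along $B$, so $V_K=N_KM_K=o(\Psi_K)$ when $N_K\le z\Psi_K$. When $N_K>z\Psi_K$, the same bound follows from \eqref{eq:L}.

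The other pieces are handled by the following claim.

\smallskip
\noindent\textbf{Claim.} For all large $j$ and every $I\subset I_j$,
\[
 \mathcal L^m\Bigl\{\bb:\Bigl|\sum_{k\in I}\bigl(Z_{R_k}(x_\bb)-\vol R_k\bigr)\Bigr|>C\eps2^j\Bigr\}\ll\eps^{-1}\pi_j .
\]

To deduce \eqref{eq:goal}, use \eqref{eq:VPsi} to split $I_j$ into $O(1/\eps)$ strings, each of which is a single corner or has $\sum V_k\le\eps2^j$. Apply the claim and the Borel--Cantelli lemma to the initial segments of $I_j$ that consist of whole strings. Since counts are nonnegative, the error is then $O(\eps2^j)$ on every initial segment of $I_j$, for large $j$. Summing over $j$ gives \eqref{eq:goal}. It remains to prove the claim.

\smallskip
\noindent\emph{Step 3: an independent model.}
By \eqref{eq:good} and \eqref{eq:VPsi}, we may assume that each element of $I$ is close to itself. Let $k_1=\min I$, and let $k_{i+1}$ be the least element of $I$ beyond $k_i$ that is not close to $k_i$. This splits $I$ into groups $J_i=I\cap[k_i,k_{i+1})$, the last one running to the end of $I$. Any two elements $k\le\ell$ of $J_i$ are close, because $\cB_{k,\ell}\subset\cB_{k_i,\ell}$.

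For $i\ge2$, the box $\frac\eps4\cB_{k_{i-1},k_i}$ contains a measurable fundamental domain for $\Lambda$. Let $(\bu_i,\bv_i)$ be uniform in this domain, all these points being independent of each other and of $x$. Fix a parity, and for $i$ of that parity put
\[
 x_i=x+\Bigl(-\sum_{h>i}\bu_h,\ \sum_{h\le i}\bv_h\Bigr),
\]
where $h$ runs over the indices $h\ge3$ of the same parity. The first of these points and the differences $x_{i+2}-x_i=(\bu_{i+2},\bv_{i+2})$ are independent and uniform in $X$. Hence the $x_i$ are independent and uniform. Summing geometric series gives $x_i-x\in[\frac\eps2\cB_k]$ for all $k\in J_i$. So \eqref{eq:sandwich} applies to $R_k$ with $y=x_i$.

Let $I'$ be the union of the groups of the chosen parity. Fix a sign, and put $f_k=Z_{R_k^\pm}(x_i)$ for $k\in J_i\subset I'$. Then $\EE f_k=\vol R_k+O(\eps V_k)$. It suffices to prove, for each parity and each sign, that
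\[
 G=\Bigl\{\Bigl|\sum_{k\in I'}(f_k-\EE f_k)\Bigr|>C\eps2^j\Bigr\}
\]
has probability $O(\eps^{-1}\pi_j)$.

\smallskip
\noindent\emph{Step 4: central moments.}
Let $H\subset I'$ consist of the $k\in J_i$ with $x_i\in E_k$. Then $f_k\ll N_k\one_{k\in H}$ and $\EE f_k\ll V_k$. Independence, Lemma~\ref{lem:chain} and \eqref{eq:mono} give $\PP(J\subset H)\le C^{\#J}M(J)$. For even $p\ge2$ write $\cK_p=\cK_{p,j}\cap I'$ and $S_p=\sum_{\ell\in\cK_p}(f_\ell-\EE f_\ell)$. We show that
\begin{equation}\label{eq:central}
 \EE\bigl[\one_{k\in H}S_p^p\bigr]\le M_k(C\eps2^j)^p\quad(k\in\cK_p),\qquad
 \EE\bigl[S_p^p\bigr]\le(C\eps2^j)^p .
\end{equation}
Expand the first expectation as a sum over $\ell_1,\dots,\ell_p\in\cK_p$. By \eqref{eq:identity} and \eqref{eq:delete}, each term has absolute value at most
\[
 C^pM_kV_{\ell_1}\cdots V_{\ell_p}D(k,\ell_1,\dots,\ell_p).
\]
By independence, the term vanishes if some $\ell_a$ is the only entry of the list $k,\ell_1,\dots,\ell_p$ in its group. Otherwise the list meets at most $p/2+1$ groups. At least $p/2$ consecutive pairs of its rearrangement then lie within a group, and so are close. By \eqref{eq:gain}, $D\le(C\eps)^p\widetilde D$ for such lists. Now \eqref{eq:tlight} gives the first bound. For the second, a surviving list $\ell_1,\dots,\ell_p$ meets at most $p/2$ groups, so it too has at least $p/2$ close consecutive pairs. We pass to $\widetilde D$ as before, insert any $k\in\cK_p$ by \eqref{eq:delete}, and apply \eqref{eq:tlight}.

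Put $m_p=\fm(I_j\setminus\cK_{p,j})$. If $m_p\le\eps$ and $j$ is large, then \eqref{eq:L} gives
\[
 \sum_{k\in I'\setminus\cK_p}V_k\le z2^{j+1}m_p+\sum_{k\in I_j,\ N_k>z\Psi_k}V_k\ll\eps2^j .
\]
For such $p$, on the event $H\subset\cK_p$ the sum defining $G$ equals $S_p+O(\eps2^j)$. Let $h$ be even with $m_2,m_4,\dots,m_h\le\eps$, and apply \eqref{eq:peel} to the sets $I',\cK_2,\cK_4,\dots,\cK_h$. If the constant in $G$ is large, \eqref{eq:central} and Markov's inequality give
\[
 \PP(G)\ll2^{-h}+\sum_{p\le h,\ p\text{ even}}2^{-p}m_p .
\]
Choose the least even $h\ge0$ with $m_{h+2}>\eps$, or let $h\to\infty$ if there is none. Then $\PP(G)\ll\eps^{-1}\pi_j$. This proves the claim, and with it Theorem~\ref{thm:schmidt}.\qed

\section{Concluding remarks and open problems}\label{sec:end}

In the two examples below, $m=n=1$ and $A=\alpha$ has continued-fraction denominators $q_i$.

\subsection{The role of rescalings}\label{sec:rescale}

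Suppose that $q_{i+1}\ge q_i^{10}$, and let $\psi(T)=1/(2q_i)$ for $q_i^2\le T<q_{i+1}^2$. The points $q\alpha$ with $aq_i\le q<(a+1)q_i$ lie within $1/q_{i+1}$ of the $q_i$ distinct points of $aq_i\alpha+q_i^{-1}\Z$ modulo $1$. So a given arc of length $1/q_i$ contains exactly one of them, unless this coset is within $1/q_{i+1}$ of an endpoint, in which case it contains at most two. The exception occurs for $O(1+T/q_{i+1})$ integers $|a|\le T/q_i$. Hence, for every target and $q_i^2\le T<q_{i+1}^2$,
\[
 \cN_\psi(b,T)=\Psi(T)+O_\alpha(q_i+T/q_{i+1})\sim\Psi(T).
\]
For $\psi/2$, however, a set of targets of measure $\frac12-o(1)$ has no solution with $q_i^2\le|q|\le q_i^4$. These targets have $O(q_i^2)$ solutions up to height $q_i^4$, while the mean is $\gg q_i^3$. So Schmidt's formula holds for $\psi$ and fails for $\psi/2$.

\subsection{The role of higher moments}

The one-scale conditions \eqref{eq:simple} do not imply $\sigma_A(\psi,\Phi)<\infty$. Let $q_i$ grow very fast, and divide the indices $i$ into consecutive groups of sizes $j=4,5,\dots$. Let $\psi$ be a step function with one corner for each $i$. For $i$ in the group of size $j$, take the box at this corner to have $r=1/(jq_i)$ and $T=2^jq_i$, both rounded down to powers of $2$. Put $\Phi_k=2^j$ on the corresponding plateaus.

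On $I_j$ we have $N_k\asymp2^j$ and $M_k\asymp1/j$, so \eqref{eq:simple} holds. Fix an even $p$, and let $\cK\subset I_j$ have at least $j/2$ elements. For large $j$, the lists in which $p/2$ corners each occur twice contribute at least $(c\sqrt p\,2^j)^p$ to $Q_p(k,\cK)$. If $p$ is large in terms of $z$, it follows that $c_p(I_j,z2^j)\gg1$ for all large $j$. Thus $\Sigma(z)=\infty$ for every $z$.

\subsection{Lower limits}

Theorem~\ref{thm:growth} concerns only the upper limit of $\cN_\psi/\Phi$. When $0<\sigma_A(\psi,\Phi)<\infty$, it gives that limit only up to a bounded factor. The lower limit depends on the probability of long ranges with few solutions, which we have not estimated.

\begin{question}
Is there a test, in terms of the counts $N_A(r,T)$, for the existence of $\gamma>0$ such that $\liminf_{T\to\infty}\cN_{\gamma\psi}(\bb,T)/\Phi(T)>0$ for almost every $\bb$?
\end{question}

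\end{document}
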